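\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\AH}{\mathsf{AH}}
\newcommand{\QH}{\mathsf{QH}_{\lambda_-,\lambda_+}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Realising bending laminations]{A short proof of the realisation theorem for bending laminations of Kleinian surface groups}
\author{Claude}
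\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baba and Ohshika showed that every admissible combination of parabolic curves, ending laminations and bending laminations is realised by a Kleinian surface group, and that the groups realising it form a compact set.
We give a short proof of both assertions, and of the stronger fact that the bending map is proper and has degree $1$.
No analysis of geometric limits is involved.
A single compactness criterion gives the properness, and also controls a straight-line homotopy from the bending map to the inverse of the earthquake map.
\end{abstract}

\maketitle

\section{Introduction}

By the theory that grew out of Bers's simultaneous uniformisation \cite{Be}, the quasi-conformal deformations of a Kleinian surface group are classified by their conformal structures at infinity.
Thurston \cite{ThL} drew attention to another invariant, the measured lamination along which the boundary of the convex core is bent.
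One would like to know which laminations occur, and whether they determine the group.

For geometrically finite groups, the first question was answered by Bonahon--Otal \cite{BO} and Lecuire \cite{LeP}.
The second was answered in \cite{BO} for weighted multi-curves, and in general by Dular--Schlenker \cite{DS} and Dular \cite{DuG}.
For arbitrary Kleinian surface groups, the ending laminations have to be prescribed as well.
In this generality Baba and Ohshika \cite{BaO} proved that all admissible data are realised, by a compact set of groups (Theorem~\ref{main}).
They deduced this from the statement that the bending map is proper and has degree $1$ (Theorem~\ref{degree}).
For groups degenerating on one side only, Dular \cite{DuO} later obtained a parametrisation as well.

The proof in \cite{BaO} has two long parts.
Properness is established case by case, using the classification of geometric limits and Minsky's model manifolds.
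The degree is found by deforming the bending map to the inverse of the earthquake map near one point at infinity, and geometric limits are needed again to show that this deformation is proper.

In this paper we keep their plan of computing a degree by comparison with earthquakes, and replace both parts by short arguments.
In \S\ref{bending} we show that the metrics of a sequence of bent surfaces stay bounded, provided that the holonomies converge to a faithful representation and the bending laminations converge to one whose closed leaves have weights less than $\pi$.
The reason is that the crossing point of the axes of two elements of bounded length cannot escape to infinity in $\HH^3$, and that such points can be joined by arcs bent by less than $\pi$.
Together with Thurston's double limit theorem, this gives a compactness criterion in \S\ref{properness}, of which properness is a special case.
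In \S\ref{homotopy} we identify the measured lamination space with a cotangent space of the Teichm\"uller space.
The bending map can then be joined to the inverse of the earthquake map by one global straight-line homotopy.
For laminations that do not cross, the vector sum is the ordinary sum of measures, and for this reason the same criterion controls the homotopy.

The order of the steps in \S\ref{properness} (a length bound, then algebraic convergence, then convergence of the boundary metrics) is that of Bonahon--Otal \cite{BO} and Lecuire \cite{LeP,LeB}; see also \cite{DuO}.
That slightly bent arcs are quasi-geodesic is a familiar principle \cite{EMM,LeP}, and the properness of bending along a fixed lamination was studied by Baba \cite{Ba}.
The linear structure on measured laminations is due to Kerckhoff \cite{KeN,KeL} and Thurston \cite{ThM}; see also Bonsante \cite{Bs}.

The results that we quote are classical, and the substantial ones are stated in \S\ref{prelim}.
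As in \cite{BaO}, we start from the known existence of groups with given parabolic curves and ending laminations.
The ending lamination theorem serves only to place all these groups in one deformation space, and is not needed for the existence part.
We use no earlier theorem on the realisation of bending laminations or on the properness of the bending map.

\section{Preliminaries}\label{prelim}

\subsection{Measured laminations}\label{laminations}
Let $F$ be a connected oriented surface of finite type with $\chi(F)<0$.
We write $\teich(F)$ for the Teichm\"uller space of complete hyperbolic metrics of finite area on $F$, and $\ml(F)$ for the space of compactly supported measured laminations, including $0$.
The two are homeomorphic to the same Euclidean space.
A sequence in $\teich(F)$ is relatively compact if each closed curve has bounded length along it.
For a disconnected surface, $\teich$ and $\ml$ denote the products over the components.

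The circle at infinity of the universal cover $\tilde F$ does not depend on the metric, and hence neither does the space $\cg$ of unoriented geodesics in $\tilde F$.
We regard a measured lamination as a $\pi_1(F)$-invariant measure on $\cg$, and $\ml(F)$ carries the weak topology.
In particular, $\beta\mapsto\beta(K)$ is upper semi-continuous for every compact $K\subset\cg$.
The length $\ell_m(\alpha)$ in a metric $m$ and the intersection number $\iota(\alpha,\beta)$ are jointly continuous, and $\iota(g,\cdot)$ is continuous for every closed curve $g$, simple or not.
Weighted simple closed curves are dense in $\ml(F)$, unless $F$ is a thrice-punctured sphere, in which case $\teich(F)$ and $\ml(F)$ are points.
If $\iota(\alpha,\beta)=0$, then the sum of measures $\alpha+\beta$ is again a measured lamination.
For these facts see \cite{BoB,PH,ThL}.

Throughout, $S$ is a closed oriented surface of genus at least $2$.
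Two laminations \emph{fill up} $S$ if every non-empty geodesic lamination crosses at least one of them.
For measured laminations $\alpha^-,\alpha^+$, this means that $\iota(\nu,\alpha^-)+\iota(\nu,\alpha^+)>0$ for every non-zero $\nu\in\ml(S)$, since every non-empty geodesic lamination contains the support of such a $\nu$.

\subsection{Ending laminations and deformation spaces}\label{ends}
Let $\AH(S)$ be the space of conjugacy classes of faithful discrete representations $\phi\colon\pi_1(S)\to\psl$, with the algebraic topology.
For a closed curve $c$, let $\ell_\phi(c)$ be the translation length of $\phi(c)$, which is $0$ if $\phi(c)$ is parabolic.
We extend $\ell_\phi$ linearly to weighted multi-curves.

By the work of Thurston \cite{ThL} and Bonahon \cite{BoB}, the manifold $\HH^3/\phi(\pi_1(S))$ is homeomorphic to $S\times(0,1)$, and its parabolic curves and ending laminations form two geodesic laminations $\lambda_-$ and $\lambda_+$, lying on a lower copy $S_-$ and an upper copy $S_+$ of $S$.
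Following \cite{BaO}, we call them the lower and upper \emph{qi-end invariants}.
Each of them is possibly empty, and has the following property.
\begin{itemize}
\item[$(*)$] It has no non-compact isolated leaf, so that its components are minimal. For each component $\lambda$, every boundary curve of the minimal supporting surface $S(\lambda)$ is isotopic to one of its closed leaves.
\end{itemize}
The closed leaves are parabolic.
For each other component $\lambda$, there is a sequence of simple closed curves in $S(\lambda)$ on which $\ell_\phi$ is bounded and which converges projectively to a measured lamination with support $\lambda$.

Given $\lambda_-$ and $\lambda_+$ satisfying $(*)$, cut $S_-\sqcup S_+$ along their closed leaves.
Discard the thrice-punctured spheres and the pieces which meet $\lambda_-\sqcup\lambda_+$, and let $\Sigma$ be the union of the remaining pieces.
Then $\ml(\Sigma)$ is the set of pairs $(\mu_-,\mu_+)\in\ml(S_-)\times\ml(S_+)$ with $\mu_\pm$ disjoint from $\lambda_\pm$.
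Let $\QH\subset\AH(S)$ be the set of representations with qi-end invariants $\lambda_-$ and $\lambda_+$.

\begin{theorem}\label{param}
If $\lambda_-$ and $\lambda_+$ satisfy $(*)$ and have no common component, then $\QH$ is non-empty, and there is a continuous bijection $q\colon\teich(\Sigma)\to\QH$ such that $q(m)$ has conformal structure $m$ at infinity.
All the $q(m)$ are quasi-conformally conjugate.
\end{theorem}

Non-emptiness is due to Ohshika \cite{OhE,OhR}.
The ending lamination theorem \cite{Mi,BCM} says that $\QH$ is a single quasi-conformal deformation space, and $q$ is its parametrisation by Bers, Kra, Maskit, Marden and Sullivan; see \cite{MT}.

We shall use Thurston's double limit theorem \cite{Th2} in the following form, which is \cite[Theorem 3.2]{LeD}.

\begin{theorem}\label{DLT}
Let $\{\gamma_i^-\}$ and $\{\gamma_i^+\}$ be sequences of weighted multi-curves converging in $\ml(S)$ to two laminations which fill up $S$.
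Then every sequence $\{\phi_i\}$ in $\AH(S)$ for which $\ell_{\phi_i}(\gamma_i^-)$ and $\ell_{\phi_i}(\gamma_i^+)$ are bounded has a convergent subsequence.
\end{theorem}

\subsection{Bent surfaces and convex cores}\label{cores}
Let $y\in\teich(F)$ and $\beta\in\ml(F)$.
Bending the hyperbolic plane $(\tilde F,y)$ along $\beta$ gives a $1$-Lipschitz map $f\colon(\tilde F,y)\to\HH^3$, equivariant under a representation $\rho\colon\pi_1(F)\to\psl$ and well defined up to an isometry of $\HH^3$; see \cite[Chapter 3]{EM}.
We call $(y,\beta,f,\rho)$ a \emph{bent surface}.
On a geodesic segment $\sigma$, the map $f$ is a limit of maps bent along finitely many leaves, obtained by subdividing $\sigma$ and concentrating the mass of each piece on one leaf.
A rotation through an angle $w$ turns any vector by at most $w$.
Hence, if the leaves crossing the interior of $\sigma$ have mass at most $\theta$, then $f|\sigma$ is a limit of unit-speed piecewise geodesic paths whose exterior angles add up to at most $\theta$.

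For $m\in\teich(\Sigma)$, each component $F$ of $\Sigma$ corresponds to a boundary component of the convex core of $q(m)$, a Fuchsian core being counted as two-sided.
This boundary component is a bent surface with $\rho=q(m)|\pi_1(F)$; see \cite{EM,ThL}.
We denote the induced metric by $y(m)\in\teich(\Sigma)$ and the bending lamination by $b(m)\in\ml(\Sigma)$.
The map $b\colon\teich(\Sigma)\to\ml(\Sigma)$ is the \emph{bending map}; in \cite{BaO} it is written $b\circ q$.

\begin{theorem}\label{core}
There are constants $C$ and $L$, depending only on $S$, for which the following hold.
\begin{enumerate}[{\rm (1)}]
\item The map $b$ is continuous {\rm (Keen--Series \cite{KS}, Bonahon \cite{BoV})}.
\item The metrics $m$ and $y(m)$ are $C$-bi-Lipschitz by a map isotopic to the identity {\rm (Sullivan, Epstein--Marden \cite{EM})}.
\item $\ell_m(b(m))\le L$ for every $m\in\teich(\Sigma)$ {\rm (Bridgeman \cite{Br}; see also \cite{BC})}.
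\end{enumerate}
\end{theorem}

The bound in (3) is usually stated for the metric $y(m)$, which is equivalent by (2).

\subsection{Earthquakes and a linear structure}\label{earthquakes}
Fix $m_0\in\teich(\Sigma)$ and put $\|\alpha\|=\ell_{m_0}(\alpha)$, a proper function on $\ml(\Sigma)$.

\begin{theorem}\label{two homeos}
The following two maps are homeomorphisms.
\begin{enumerate}[{\rm (1)}]
\item The map $\ml(\Sigma)\to\teich(\Sigma)$ taking $\nu$ to the left earthquake of $m_0$ along $\nu$ {\rm (\cite{ThE,KeN})}.
\item The map $J\colon\ml(\Sigma)\to T^*_{m_0}\teich(\Sigma)$ taking $\nu$ to the differential at $m_0$ of $m\mapsto\ell_m(\nu)$ {\rm (\cite[\S5]{ThM}; see also \cite{KeL})}.
\end{enumerate}
\end{theorem}

Since length is linear in the transverse measure, we have
\begin{equation}\label{additive}
J(t\alpha)=tJ(\alpha)\ \text{ for }t\ge0,\qquad
J(\alpha+\beta)=J(\alpha)+J(\beta)\ \text{ if }\iota(\alpha,\beta)=0.
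\end{equation}
Let $\ce\colon\teich(\Sigma)\to\ml(\Sigma)$ be the inverse of the map in (1).
We orient the two spaces so that $\ce$ preserves orientation.
The next lemma is well known (compare \cite[\S4]{DS}); we recall its proof.

\begin{lemma}\label{quake}
For $m\in\teich(\Sigma)$ and $\alpha\in\ml(\Sigma)$, we have
\[
\ell_m(\ce(m))=\|\ce(m)\|\qquad\text{and}\qquad\iota(\alpha,\ce(m))\le\ell_m(\alpha)+\|\alpha\|.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\Sigma$ is connected, that $\nu=\ce(m)$ is a weighted multi-curve, and that $\alpha$ is a simple closed curve.
The equality holds since twisting along $\nu$ does not change its length.

Let $l_j$ be the successive lifts of leaves of $\nu$ crossed by a lift of $\alpha$, all oriented from its right to its left, and let $w_j$ be their weights.
The complementary region adjacent to $l_j$ and $l_{j+1}$ is the same for $m_0$ and $m$, and the two geodesic representatives of the lift of $\alpha$ cross it in two segments.
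Let $a_j$ and $a_j'$ be the signed distances from the first segment to the second, measured along $l_j$ and $l_{j+1}$ respectively.
By the triangle inequality, $|a_j-a_j'|$ is at most the sum of the lengths of the segments (note that the segments cross if $a_j$ and $a_j'$ have opposite signs).
On the other hand $a_j-a'_{j-1}=\pm w_j$, with a sign independent of $j$.
Summing over one period gives the inequality.
\end{proof}

\section{Main theorems}

We shall prove the following theorem, which is \cite[Theorem 3.1]{BaO}.

\begin{theorem}\label{main}
Let $\lambda_-$ and $\lambda_+$ be possibly empty geodesic laminations on $S_-$ and $S_+$ satisfying $(*)$.
Let $\mu_-$ and $\mu_+$ be measured laminations on $S_-$ and $S_+$, and assume that
\begin{enumerate}[{\rm (a)}]
\item $\mu_-$ is disjoint from $\lambda_-$, and $\mu_+$ from $\lambda_+$;
\item every closed leaf of $\mu_-$ or $\mu_+$ has weight less than $\pi$;
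\item $\lambda_-\sqcup\mu_-$ and $\lambda_+\sqcup\mu_+$, regarded as laminations on $S$, fill up $S$.
\end{enumerate}
Then:
\begin{enumerate}[{\rm (1)}]
\item some $\phi\in\AH(S)$ has lower and upper qi-end invariants $\lambda_-$ and $\lambda_+$, and has bending laminations $\mu_-$ and $\mu_+$ on the lower and upper boundaries of its convex core;
\item the set of all such $\phi$ is a compact subset of $\QH$.
\end{enumerate}
\end{theorem}

A common component of $\lambda_-$ and $\lambda_+$ would cross neither of the laminations in (c).
From now on we therefore fix $\lambda_-$ and $\lambda_+$ as in Theorem~\ref{param}.
If $\Sigma$ is empty, then $\QH$ is a point and there is no bending, so Theorem~\ref{main} holds.
Thus we assume that $\Sigma$ is non-empty.
Condition (a) says that $\mu=(\mu_-,\mu_+)$ lies in $\ml(\Sigma)$.
Let $U\subset\ml(\Sigma)$ be the set of those $\mu$ which satisfy (b) and (c).

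\begin{theorem}\label{degree}
The set $U$ is open, and the map $b\colon b^{-1}(U)\to U$ is proper and has degree $1$ over every point of $U$.
\end{theorem}

Theorem~\ref{main} follows at once.
Indeed, for $\mu\in U$, the fibre $b^{-1}(\mu)$ is non-empty because the degree is not $0$, and is compact by properness.
The set of representations in question is its image under the continuous map $q$.

\begin{remark}
Theorem~\ref{degree} is \cite[Theorem 3.3]{BaO}, with the domain made explicit: when $\lambda_-$ and $\lambda_+$ are empty, $b$ takes the Fuchsian locus to $0$, which is not in $U$.
\end{remark}

\section{Bending laminations}\label{bending}

In this section $F$ is a component of $\Sigma$, and $\Gamma=\pi_1(F)$.
Our aim is the following.

\begin{proposition}\label{metrics}
Let $(y_i,\beta_i,f_i,\rho_i)$ be a sequence of bent surfaces.
Suppose that $\{\rho_i\}$ converges to a faithful representation $\rho$ of $\Gamma$, and that $\{\beta_i\}$ converges to $\beta\in\ml(F)$ all of whose closed leaves have weight less than $\pi$.
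Then $\{y_i\}$ is relatively compact in $\teich(F)$.
\end{proposition}

We need three lemmas.
The first is a hyperbolic version of the classical chord estimate for curves of small total curvature.

\begin{lemma}\label{chord}
Let $(y,\beta,f,\rho)$ be a bent surface.
\begin{enumerate}[{\rm (1)}]
\item If the leaves crossing the interior of a geodesic segment $[x,x']\subset(\tilde F,y)$ have mass at most $\theta<\pi$, then
\[
d(f(x),f(x'))\ge\cos(\theta/2)\,d_y(x,x').
\]
\item If $g\in\Gamma$ is hyperbolic and $\iota(g,\beta)\le1$, then
\[
(2\cos1-1)\,\ell_y(g)\le2\log(1+|\tr\rho(g)|).
\]
\end{enumerate}
\end{lemma}

Note that $2\cos1-1>0$, since $1<\pi/3$.

\begin{proof}
(1) By \S\ref{cores}, it suffices to consider a unit-speed piecewise geodesic path $\sigma\colon[0,l]\to\HH^3$ whose exterior angles add up to at most $\theta$.
Choose a time $s$ at which half of the turning has taken place.
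More precisely, choose $s$ and a unit vector $v$ at $\sigma(s)$, between the incoming and the outgoing tangent vectors, so that the turning of $\sigma|[0,s]$ and that of $\sigma|[s,l]$, each including its angle with $v$, are at most $\theta/2$.

Let $h$ be the signed distance from the plane through $\sigma(s)$ orthogonal to $v$, increasing in the direction of $v$.
Along a unit-speed geodesic, $h'$ is the cosine of the angle with $\nabla h$, and $h''=(1-h'^2)\tanh h$.
So after time $s$, and as long as $h\ge0$, the angle between $\sigma'$ and $\nabla h$ does not increase along the geodesic pieces.
At a corner it increases by at most the exterior angle.
Hence it stays at most $\theta/2$, the function $h\circ\sigma$ keeps increasing, and $h(\sigma(l))\ge(l-s)\cos(\theta/2)$.
Symmetrically, $h(\sigma(0))\le-s\cos(\theta/2)$.
As $h$ is $1$-Lipschitz, (1) follows.

(2) Take $x$ on the axis of $g$, and put $p=f(x)$.
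Conjugating, we may assume that $p$ is the point fixed by $\mathrm{SU}(2)$, so that every $A\in\mathrm{SL}_2(\mathbb C)$ has operator norm $e^{d(p,Ap)/2}\ge1$.
Let $A$ be a lift of $\rho(g)$.
Taking norms in $A^2=(\tr A)A-I$, we get
\[
d(p,A^2p)\le d(p,Ap)+2\log(1+|\tr A|).
\]
Now $d(p,Ap)\le\ell_y(g)$, whereas $d(p,A^2p)\ge2\ell_y(g)\cos1$ by (1) applied to $[x,g^2x]$ with $\theta=2$.
\end{proof}

The second lemma will reduce a general lamination to a multi-curve.
It is an easy case of the description of orbit closures by Lindenstrauss--Mirzakhani \cite{LM}, and we prove it directly.

\begin{lemma}\label{orbit}
Suppose that all closed leaves of $\beta\in\ml(F)$ have weight less than $\pi$.
Then the closure of the mapping class group orbit of $\beta$ contains a pants decomposition with weights in $[0,\pi)$.
\end{lemma}

\begin{proof}
We may assume that $\beta\ne0$.
There are $z_k\in\teich(F)$ with $\ell_{z_k}(\beta)\to0$: along a Teichm\"uller ray with vertical foliation $\beta$, the extremal length of $\beta$ tends to $0$, and it is at least $\ell(\beta)^2/(2\pi|\chi(F)|)$ (see \cite{Ga}).
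By Bers's theorem and the collar lemma \cite{Bu}, $z_k$ has a pants decomposition $P_k$ whose curves have disjoint collars of a width $w>0$ independent of $k$.
Then $\iota(P_k,\beta)\le\ell_{z_k}(\beta)/w\to0$.
There are only finitely many pants decompositions up to homeomorphism.
Passing to a subsequence, we therefore find mapping classes $\psi_k$ taking $P_k$ to a fixed $P=\{c_j\}$, and $\iota(P,\psi_k\beta)\to0$.

Consider the Dehn--Thurston coordinates $(n_j,t_j)$ on $\ml(F)$ associated with $P$ (see \cite{PH}).
Here $n_j$ is the intersection number with $c_j$.
The Dehn twist around $c_j$ changes $t_j$ by $\pm n_j$ and fixes the other coordinates, and if $n_j=0$ then $|t_j|$ is the weight of $c_j$.
Composing $\psi_k$ with Dehn twists, we arrange that the coordinates of $\psi_k\beta$ satisfy $|t_j|\le n_j$ whenever $n_j>0$.
Then in all cases $|t_j|\le\max(n_j,\omega)$, where $\omega<\pi$ is the largest weight of a closed leaf of $\beta$, or $0$ if there is none.
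So a subsequence of $\{\psi_k\beta\}$ converges to a lamination with $n_j=0$ and $|t_j|\le\omega$ for all $j$.
\end{proof}

For the third lemma, we need base points in $\tilde F$ which make sense for all metrics at once.
A \emph{cross} is a pair $\xi=(g,h)$ of hyperbolic elements of $\Gamma$ whose axes intersect transversely.
For $y\in\teich(F)$, let $x_y(\xi)\in(\tilde F,y)$ be the intersection point.
The group $\Gamma$ acts on crosses by conjugation, and $x_y(s\xi)=s\,x_y(\xi)$ for $s\in\Gamma$.

Given two crosses $\xi$ and $\eta$, say that a geodesic $l\in\cg$ \emph{avoids} them if one of the two open arcs at infinity cut off by $l$ contains both endpoints of an axis of $\xi$ and both endpoints of an axis of $\eta$.
Let $K(\xi,\eta)\subset\cg$ be the set of geodesics which do not avoid them.
This set does not depend on a metric, and it has two properties.
\begin{itemize}
\item \emph{For every $y$, it contains all geodesics meeting $[x_y(\xi),x_y(\eta)]$.}
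Indeed, if $l$ avoids $\xi$ and $\eta$, then both ends of this segment lie in one open half-plane bounded by $l$.
\item \emph{It is compact.}
It is closed, since avoiding is an open condition.
If a sequence $\{l_k\}$ leaves every compact subset of $\cg$, then along a subsequence both endpoints of $l_k$ tend to one point.
Each of $\xi$ and $\eta$ has an axis not ending at that point, so these $l_k$ eventually avoid them.
\end{itemize}

\begin{definition}\label{def chain}
A \emph{chain} for $\beta\in\ml(F)$ is a finite sequence of crosses $\xi_j=(g_j,h_j)$, $0\le j\le n$, such that
\begin{enumerate}[(i)]
\item $\iota(g_j,\beta)<1$ and $\iota(h_j,\beta)<1$ for $0\le j\le n$;
\item $\beta(K(\xi_{j-1},\xi_j))<\pi$ for $1\le j\le n$;
\item for every $s$ in some finite generating set of $\Gamma$, the cross $s\xi_0$ occurs in the sequence.
\end{enumerate}
\end{definition}

\begin{lemma}\label{chain}
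If all closed leaves of $\beta\in\ml(F)$ have weight less than $\pi$, then $\beta$ has a chain.
\end{lemma}

\begin{proof}
For a fixed sequence of crosses, (i) and (ii) are open conditions on $\beta$, the latter because the sets $K(\xi_{j-1},\xi_j)$ are compact.
So the laminations having a chain form an open set.
This set is invariant under the mapping class group, since the definition involves only the action of $\Gamma$ on the circle at infinity.
By Lemma~\ref{orbit}, we may therefore assume that $\beta$ is a pants decomposition $P$ with weights in $[0,\pi)$.

Let $\tilde P$ be the preimage of $P$ in $\tilde F$, and consider the crosses whose axes are disjoint from $\tilde P$.
They form a $\Gamma$-invariant set, and they satisfy (i).
Every component of $\tilde F\setminus\tilde P$ contains the axes of such a cross, coming from the double point of a figure-eight geodesic in a pair of pants.
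Let $\xi$ and $\eta$ be two such crosses.
Their axes share no endpoint with a leaf of $\tilde P$, as $\Gamma$ is discrete, so a leaf of $\tilde P$ belongs to $K(\xi,\eta)$ only if it separates $\xi$ from $\eta$.
If $\xi$ and $\eta$ lie in equal or adjacent components, there is at most one such leaf, and $\beta(K(\xi,\eta))<\pi$.
Thus we obtain a chain by starting from any such cross $\xi_0$ and walking through adjacent components so as to visit $s\xi_0$ for each $s$ in a finite generating set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{metrics}]
Take a chain $\xi_0,\dots,\xi_n$ for $\beta$.
There is $\theta<\pi$ such that, for all large $i$, condition (i) holds for $\beta_i$ and $\beta_i(K(\xi_{j-1},\xi_j))\le\theta$ for all $j$.
Put $x_i^j=x_{y_i}(\xi_j)$ and $p_i^j=f_i(x_i^j)$.

We claim that $\{p_i^j\}_i$ is bounded in $\HH^3$ for each $j$.
Since $\{\rho_i\}$ converges, Lemma~\ref{chord}(2) bounds $\ell_{y_i}(g_j)$ and $\ell_{y_i}(h_j)$.
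The point $x_i^j$ lies on the axes of both elements, so $\rho_i(g_j)$ and $\rho_i(h_j)$ move $p_i^j$ by a bounded distance.
If a subsequence of $\{p_i^j\}_i$ tended to a point at infinity, this point would be fixed by $\rho(g_j)$ and $\rho(h_j)$, which would then generate a solvable group.
This is impossible, since $\rho$ is faithful and $\langle g_j,h_j\rangle$ is a non-elementary Fuchsian group.

By the claim and Lemma~\ref{chord}(1), the distances $d_{y_i}(x_i^{j-1},x_i^j)$ are bounded.
By (iii), $d_{y_i}(x_i^0,sx_i^0)$ is then bounded for every $s$ in a generating set, and hence for every $s\in\Gamma$.
Thus each closed curve has bounded length along $\{y_i\}$.
\end{proof}

\section{Properness}\label{properness}

In the following criterion, conditions (b) and (c) of Theorem~\ref{main} are imposed on two different laminations.
We shall use this freedom in \S\ref{homotopy}.

\begin{proposition}\label{criterion}
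A sequence $\{m_i\}$ in $\teich(\Sigma)$ has a convergent subsequence if both of the following hold.
\begin{enumerate}[{\rm (1)}]
\item The sequence $\{b(m_i)\}$ converges to a lamination satisfying {\rm (b)}.
\item There are $\alpha_i\in\ml(\Sigma)$, with $\ell_{m_i}(\alpha_i)$ bounded, converging to a lamination $\alpha=(\alpha_-,\alpha_+)$ satisfying {\rm (c)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\phi_i=q(m_i)$.
Perturbing each $\alpha_i$ slightly, we may assume that it is a weighted multi-curve.
Then $\ell_{\phi_i}(\alpha_i)\le\ell_{y(m_i)}(\alpha_i)\le C\ell_{m_i}(\alpha_i)$ is bounded, by Theorem~\ref{core}(2).

We add to $\alpha_i$ one weighted curve for each component $\lambda$ of $\lambda_-\sqcup\lambda_+$.
If $\lambda$ is a closed leaf, we add $\lambda$ with weight $1$; it has $\ell_{\phi_i}(\lambda)=0$.
Otherwise $\lambda$ is an ending lamination of every $\phi_i$.
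For each $i$, take curves of bounded $\ell_{\phi_i}$ approaching $\lambda$ as in \S\ref{ends}, and weight them so that they have unit length in a fixed hyperbolic metric on $S$.
The weights tend to $0$, since $\lambda$ is not a closed curve.
So one of these weighted curves has $\ell_{\phi_i}\le1$ and lies within $1/i$, in a fixed distance on $\ml(S)$, of the compact set of unit-length measures on $\lambda$.
We add this one.
Along a subsequence, the added curves converge to a non-zero measure on $\lambda$, which has full support as $\lambda$ is minimal.

We have obtained weighted multi-curves $\gamma_i^\pm$ on $S_\pm$ with $\ell_{\phi_i}(\gamma_i^\pm)$ bounded, whose limits have the same supports as $\lambda_\pm\sqcup\alpha_\pm$, and so fill up $S$.
By Theorem~\ref{DLT}, after conjugating and passing to a subsequence, $\{\phi_i\}$ converges to a faithful representation.
By (1), Proposition~\ref{metrics} applies to each component of $\Sigma$, and shows that $\{y(m_i)\}$ is relatively compact along this subsequence.
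By Theorem~\ref{core}(2), so is $\{m_i\}$.
\end{proof}

\begin{corollary}\label{proper}
The set $U$ is open, and $b\colon b^{-1}(U)\to U$ is proper.
\end{corollary}

\begin{proof}
Give $\lambda_-$ and $\lambda_+$ transverse measures of full support.
Condition (c) says that $\iota(\nu,\lambda_-+\mu_-)+\iota(\nu,\lambda_++\mu_+)>0$ for all $\nu$ in the compact set of unit-length laminations on $S$, so it is open.
Next suppose that $\mu_i\to\mu$, and that each $\mu_i$ has a closed leaf of weight at least $\pi$.
These leaves have bounded length, so along a subsequence they are all the same curve.
By upper semi-continuity, this curve has weight at least $\pi$ in $\mu$.
Hence (b) is open too.

If $\{b(m_i)\}$ converges to a point of $U$, then Proposition~\ref{criterion} applies with $\alpha_i=b(m_i)$, by Theorem~\ref{core}(3).
So $\{m_i\}$ has a convergent subsequence, whose limit lies in $b^{-1}(U)$ as $b$ is continuous.
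\end{proof}

\section{Homotopy to a homeomorphism}\label{homotopy}

With $J$ and $\ce$ as in \S\ref{earthquakes}, we define a homotopy $H_t\colon\teich(\Sigma)\to T^*_{m_0}\teich(\Sigma)$ by
\[
H_t(m)=(1-t)\,J(b(m))+t\,J(\ce(m)),\qquad 0\le t\le1.
\]

\begin{proposition}\label{compact}
Suppose that $\mu\in U$ consists of one weighted simple closed curve in each component of $\Sigma$.
Then there is a compact subset of $\teich(\Sigma)$ containing $H_t^{-1}(J(\mu))$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Suppose on the contrary that $H_{t_i}(m_i)=J(\mu)$, where $\{m_i\}$ has no convergent subsequence.
Put $u_i=(1-t_i)\,b(m_i)$ and $v_i=t_i\,\ce(m_i)$, so that
\begin{equation}\label{sum}
J(u_i)+J(v_i)=J(\mu).
\end{equation}
By Theorem~\ref{core}(3) and Lemma~\ref{quake},
\begin{equation}\label{bounds}
\ell_{m_i}(u_i)\le L,\qquad\ell_{m_i}(v_i)=\|v_i\|,\qquad\iota(u_i,v_i)\le t_i\,(L+\|u_i\|).
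\end{equation}

We first show that $r_i=\|u_i\|+\|v_i\|$ is bounded.
If not, then along a subsequence $r_i\to\infty$ and $(u_i/r_i,v_i/r_i)$ converges to a pair $(u',v')$ with $\|u'\|+\|v'\|=1$.
By \eqref{bounds} we have $\iota(u',v')=0$, so $u'+v'$ is a non-zero measured lamination.
But \eqref{additive} and \eqref{sum} give $J(u'+v')=0$, contradicting the injectivity of $J$.

We may thus assume that $u_i\to u$ and $v_i\to v$.
Since $\ce$ is a homeomorphism, $\|\ce(m_i)\|\to\infty$; as $\{v_i\}$ is bounded, this forces $t_i\to0$.
Then $\iota(u,v)=0$ by \eqref{bounds}, and $J(u+v)=J(\mu)$ by \eqref{additive} and \eqref{sum}.
Therefore
\[
u+v=\mu
\]
as measures.

Now we check the two hypotheses of Proposition~\ref{criterion}.
The laminations $b(m_i)=u_i/(1-t_i)$ converge to $u$, which satisfies (b) because $u\le\mu$.
On each component of $\Sigma$, at least one of $u$ and $v$ gives positive weight to the curve of $\mu$.
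Define $\alpha_i$ on that component to be $u_i$ if $u$ does, and $v_i$ otherwise.
Then $\ell_{m_i}(\alpha_i)$ is bounded by \eqref{bounds}, and $\{\alpha_i\}$ converges to a lamination with the same support as $\mu$, which therefore satisfies (c).
Hence $\{m_i\}$ has a convergent subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
By Corollary~\ref{proper}, the degree of $b$ over $\mu\in U$ is defined and is locally constant in $\mu$.
The laminations considered in Proposition~\ref{compact} are dense in the open set $U$, so we may assume that $\mu$ is one of them.
Choose a relatively compact open set $W\subset\teich(\Sigma)$ containing the compact set given there.
Then $H_t$ does not take the value $J(\mu)$ on $\partial W$ for any $t$.
Since $H_0=J\circ b$ and $H_1=J\circ\ce$, the homotopy invariance of the Brouwer degree, applied to $J^{-1}\circ H_t$, gives
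\[
\deg(b,W,\mu)=\deg(\ce,W,\mu)=1.
\]
As $W$ contains $b^{-1}(\mu)$, this is the degree of $b$ over $\mu$.
This proves Theorem~\ref{degree}, and with it Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S. Baba, \emph{Bending Teichm\"uller spaces and character varieties}, arXiv:2203.15394.

\bibitem{BaO} S. Baba and K. Ohshika, \emph{Realisation of bending measured laminations by Kleinian surface groups}, Int. Math. Res. Not. (2023); arXiv:2106.11564.

\bibitem{Be} L. Bers, \emph{Simultaneous uniformization}, Bull. Amer. Math. Soc. 66 (1960), 94--97.

\bibitem{BoB} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

\bibitem{BoV} F. Bonahon, \emph{Variations of the boundary geometry of 3-dimensional hyperbolic convex cores}, J. Differential Geom. 50 (1998), 1--24.

\bibitem{BO} F. Bonahon and J.-P. Otal, \emph{Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 160 (2004), 1013--1055.

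\bibitem{Bs} F. Bonsante, \emph{Linear structures on measured geodesic laminations}, arXiv:math/0505180.

\bibitem{Br} M. Bridgeman, \emph{Average bending of convex pleated planes in hyperbolic three-space}, Invent. Math. 132 (1998), 381--391.

\bibitem{BC} M. Bridgeman and R. Canary, \emph{Bounding the bending of a hyperbolic 3-manifold}, Pacific J. Math. 218 (2005), 299--314.

\bibitem{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: the ending lamination conjecture}, Ann. of Math. 176 (2012), 1--149.

\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{DuO} B. Dular, \emph{Bending parameterization of one-sided degenerate Kleinian surface groups}, arXiv:2504.19891.

\bibitem{DuG} B. Dular, \emph{Bending parameterization of geometrically finite hyperbolic manifolds}, arXiv:2609.29450.

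\bibitem{DS} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by their pleating lamination}, arXiv:2403.10090.

\bibitem{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 113--253.

\bibitem{EMM} D. B. A. Epstein, A. Marden and V. Markovic, \emph{Quasiconformal homeomorphisms and the convex hull boundary}, Ann. of Math. 159 (2004), 305--336.

\bibitem{Ga} F. Gardiner, \emph{Teichm\"uller theory and quadratic differentials}, Wiley, 1987.

\bibitem{KS} L. Keen and C. Series, \emph{Continuity of convex hull boundaries}, Pacific J. Math. 168 (1995), 183--206.

\bibitem{KeN} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{KeL} S. Kerckhoff, \emph{Lines of minima in Teichm\"uller space}, Duke Math. J. 65 (1992), 187--213.

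\bibitem{LeP} C. Lecuire, \emph{Plissage des vari\'et\'es hyperboliques de dimension 3}, Invent. Math. 164 (2006), 85--141.

\bibitem{LeD} C. Lecuire, \emph{The double limit theorem and its legacy}, In the tradition of Thurston II, Springer, 2022; numbering as in arXiv:2111.13002.

\bibitem{LeB} C. Lecuire, \emph{Properness of the bending map}, arXiv:2510.07087.

\bibitem{LM} E. Lindenstrauss and M. Mirzakhani, \emph{Ergodic theory of the space of measured laminations}, Int. Math. Res. Not. (2008).

\bibitem{MT} K. Matsuzaki and M. Taniguchi, \emph{Hyperbolic manifolds and Kleinian groups}, Oxford Univ. Press, 1998.

\bibitem{Mi} Y. Minsky, \emph{The classification of Kleinian surface groups, I: models and bounds}, Ann. of Math. 171 (2010), 1--107.

\bibitem{OhE} K. Ohshika, \emph{Ending laminations and boundaries for deformation spaces of Kleinian groups}, J. London Math. Soc. 42 (1990), 111--121.

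\bibitem{OhR} K. Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011), 827--890.

\bibitem{PH} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. 125, Princeton Univ. Press, 1992.

\bibitem{ThL} W. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978--80.

\bibitem{ThE} W. Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, London Math. Soc. Lecture Note Ser. 112, Cambridge Univ. Press, 1986, 91--112.

\bibitem{Th2} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: surface groups and 3-manifolds which fiber over the circle}, Collected works, Amer. Math. Soc., 2022; arXiv:math/9801045.

\bibitem{ThM} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, Collected works, Amer. Math. Soc., 2022; arXiv:math/9801039.

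\end{thebibliography}

\end{document}
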